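# Sharp bounds for the number of dummy points on hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowyer's algorithm on a closed hyperbolic surface of genus $g$ and systole $s$ is initialized with "dummy points" whose discs of radius $s/4$ cover the surface. Ebbens, Iordanov, Teillaud and Vegter bounded their minimal number between quantities of order $ge^{-s/4}$ and $ge^{-s/8}$ for large $s$. We close this gap. The worst case is $(g-1)e^{-s/4}(s+O(\log s))$, and the best case is $(8\sqrt3/\pi+o(1))(g-1)e^{-s/4}$. For the generalized Bolza surfaces we lower their upper bound $27.061(g-1)$ to $6.5g+O(\log g)$, against the known lower bound $5.699(g-1)$.

## 1. Introduction

Let $X$ be a closed orientable hyperbolic surface of genus $g$ and systole $s$, and put $r=s/4$. Call a finite set $Q\subset X$ *valid* if the open discs of radius $r$ about its points cover $X$. This is the validity condition of [BTV, EITV]. It guarantees that every finite superset of $Q$ has a simplicial Delaunay triangulation. Let $N(X)$ be the least size of a valid set.

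### Previous results

Ebbens, Iordanov, Teillaud and Vegter [EITV, §3.3] proved
$$\frac{12(g-1)}{\kappa(s)-6}<N(X)\le \frac{2(g-1)}{\cosh(s/8)-1},\qquad \kappa(s)=\frac{\pi}{\operatorname{arccot}(\sqrt3\cosh(s/4))}.\tag{1}$$
As $s\to\infty$, the two sides are asymptotic to $\frac{8\sqrt3}{\pi}(g-1)e^{-s/4}$ and $4(g-1)e^{-s/8}$. The authors point out the resulting gap between $g^{1-c/4}$ and $g^{1-c/8}$ when $s\sim c\log g$.

The generalized Bolza surface $\mathbb M_g$ is the regular $4g$-gon of angle sum $2\pi$ with opposite sides identified. The main theorems of [EITV] are that $\operatorname{sys}\mathbb M_g=2\operatorname{arccosh}(1+2\cos\frac{\pi}{2g})$ and that $N(\mathbb M_g)=\Theta(g)$. More precisely,
$$5.699(g-1)<N(\mathbb M_g)<27.061(g-1).\tag{2}$$
Their explicit valid sets have $\Theta(g\log g)$ points. For the Bolza surface $\mathbb M_2$, a valid set of 14 points was given in [BTV].

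I know of no later improvement of these bounds. The bound $16(g-1)/\varepsilon^2$ for $\varepsilon$-nets with $\varepsilon<s$ in [DDLPT] comes from the same packing argument as (1). Despré, Perrot and Pouget [DPP] handle small systoles by modifying the insertion step, which avoids the validity condition and uses $O(g)$ points.

### New results

**Theorem 1.** There is an absolute constant $s_0$ such that the following hold for every real $s\ge s_0$.

**(a)** Every surface $X$ of genus $g$ and systole $s$ satisfies
$$N(X)\le (g-1)\,e^{-s/4}\,(s+9\log s).$$

**(b)** For every $g\ge e^{4s}$, some surface $X$ of genus $g$ and systole exactly $s$ satisfies
$$N(X)\ge (g-1)\,e^{-s/4}\,(s-60\log s).$$

**(c)** The infimum of $N(X)/(g-1)$ over all surfaces of systole $s$, of any genus, lies between $12/(\kappa(s)-6)$ and $12/(\kappa(s)-7)$. In particular it is $(8\sqrt3/\pi+o(1))e^{-s/4}$.

Thus $N(X)=g^{1-c/4+o(1)}$ whenever $s\sim c\log g$. If $s=c\log g$ with $0<c\le1/4$, the worst case is $(c+o(1))g^{1-c/4}\log g$.

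**Theorem 2.** There are explicit valid sets showing that
$$N(\mathbb M_g)\le \tfrac{13}{2}\,g+O(\log g)\qquad\text{and}\qquad N(\mathbb M_2)\le10.$$

This lowers the asymptotic ratio of the bounds in (2) from about $4.75$ to less than $1.15$. The exact constant for $\mathbb M_g$ remains open. For $g=2$, (1) gives $N(\mathbb M_2)\ge8$.

The main work is Theorem 1(b). We glue pairs of pants with long cuffs along a cubic graph, as Buser did [Bu]. The graph is random, as in [BCP], and we use the unit twist of Kahn and Markovic [KM]. The entropy argument is in the spirit of the entropy inequalities for random regular graphs [Bo, BS]. Part (a) adapts Rogers's covering argument [R]. Part (c) starts from the regular triangular tilings, whose optimality as coverings goes back to L. Fejes Tóth.

Throughout, implied constants are absolute. In Sections 2–4, $s$ is sufficiently large.

## 2. Proof of Theorem 1(a) and (c)

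**Lemma 3.** If three open discs of equal radius in $\mathbb H^2$ have a common point $z$, they cover the triangle spanned by their centres.

*Proof.* Let $x$ lie in the triangle. The set of points strictly closer to $z$ than to $x$ is convex and does not contain $x$. So it misses some centre $c$, and then $d(c,x)\le d(c,z)$. ∎

**Proof of (a).** Discs of radius $u\le r$ in $X$ are embedded and have area $V(u)=2\pi(\cosh u-1)$. Put $V_0=V(1/s)$ and $V_1=V(r-1/s)$. Take a Poisson process on $X$ of intensity $V_1^{-1}\log(V_1/V_0)$. The set $Z$ of points at distance at least $r-1/s$ from the process has expected area $\operatorname{area}(X)V_0/V_1$.

As long as some point is at distance at least $r$ from all chosen points, add it. The discs of radius $1/s$ about the added points are disjoint and lie in $Z$. We therefore reach a valid set, and its expected size is at most
$$\frac{4\pi(g-1)}{V_1}\Big(1+\log\frac{V_1}{V_0}\Big).$$
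Since $V_1=\pi e^r(1+O(1/s))$ and $V_0\ge\pi/s^2$, this is at most $(g-1)e^{-r}(s+8\log s+O(1))$. ∎

**Proof of (c).** The lower bound is (1). For the upper bound let $p=\lceil\kappa(s)\rceil-1$. The equilateral triangle with angles $2\pi/p$ has circumradius $\operatorname{arccosh}(\cot(\pi/p)/\sqrt3)<r$.

The $(2,3,p)$ triangle group is residually finite, so some closed surface $X_1$ of systole greater than $s$ is tiled by these triangles. Choose a one-holed torus $Z\subset X_1$ with geodesic boundary. Let $X_j$ be the cyclic cover of degree $j$ dual to a nonseparating curve disjoint from $Z$, and let $g_j$ be its genus. By Euler's formula, the tiling of $X_j$ has $12(g_j-1)/(p-6)$ vertices. By Lemma 3, their open $r$-discs cover $X_j$.

In one lift $Z'$ of $Z$, continuously pinch an interior simple closed geodesic, leaving the complement of $Z'$ unchanged. The systole varies continuously and tends to $0$. Stop when it equals $s$.

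Points at distance at least $r$ from $Z'$ are still covered by the discs about the vertices outside $Z'$. Cover the remaining points using a maximal $r$-separated subset of them. The $r/2$-discs about this subset are disjoint and embedded. They lie in the $2r$-neighbourhood of $Z'$, whose area is at most $2\pi+\ell(\partial Z)\sinh 2r$. So the number of extra points is bounded independently of $j$. Letting $j\to\infty$ shows that the infimum is at most $12/(p-6)\le12/(\kappa(s)-7)$. ∎

## 3. Random surfaces of systole $s$

Let $P$ be the pair of pants with three cuffs of length $s$. Its three seams, of length $\sigma$, cut it into two right-angled hexagons. The hexagon formula gives $\cosh\sigma=\cosh(s/2)/(\cosh(s/2)-1)$. Hence $\sigma\to0$ as $s\to\infty$, and
$$\sinh\sigma>1/\sinh(s/4)>2e^{-s/4}.\tag{3}$$
Each hexagon has area $\pi<V(1)$, so each of its points is within distance $1$ of its boundary. It follows that $\operatorname{diam}P\le s+3$.

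A rotation of order three permutes the cuffs cyclically. Parametrize the cuffs by arc length $\theta\in\mathbb R/s\mathbb Z$, compatibly with this rotation and with the boundary orientation, so that the feet of the seams are at $0$ and $s/2$. We always glue two cuffs by $\theta\mapsto1-\theta$.

Let $T$ be the 3-regular tree, with a cyclic order on the three half-edges (*flags*) at each vertex. Gluing copies $P_v$ of $P$ along $T$ gives a complete hyperbolic surface $Y$. Let $\Gamma$ be the group of automorphisms of $T$ that preserve the cyclic orders. It acts simply transitively on flags, and isometrically and cocompactly on $Y$.

Call vertices $u,v$ of $T$ *close* if $d(P_u,P_v)\le s$. Any two vertices on the path between close vertices are close. The pants of the vertices close to a given one lie in a ball of radius $3s+6$, so there are $O(e^{3s})$ of them.

**Lemma 4.** The surface $Y$ has systole $s$. Close vertices are at distance at most $R:=3s^2$ in $T$.

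*Proof.* We first show that an essential arc in $P$ with ends on $\partial P$ has length greater than $s/2$, unless it is homotopic to a seam. We may assume that it is a geodesic orthogonal to $\partial P$ at both ends. If it is not a seam, it crosses one. Two perpendiculars to a line are disjoint, so it leaves its first hexagon through the seam opposite its starting side. The distance $h$ between these two sides satisfies
$$\cosh h=\sinh(s/2)\sinh\sigma>2\cosh(s/4),$$
by the right-angled pentagon formula and (3). The same applies at the other end, so the length is at least $2h>s/2$.

A shortest closed geodesic of $Y$ is simple. If it is not a cuff, the pants it visits form a finite tree with at least two leaves. In each leaf it contains an arc from a cuff to itself, so its length exceeds $s$. This proves the first assertion.

For the second, consider a geodesic segment of length at most $1/4$ in the universal cover. Suppose it crosses successive lifts $c_0,\dots,c_p$ of cuffs, at points $x_0,\dots,x_p$. Orient each $c_i$ to cross the segment from right to left. By the first paragraph, $c_i$ and $c_{i+1}$ are joined by a lift of a seam. Let $u_i$ and $u_i'$ be the signed distances from the feet of this seam to $x_i$ along $c_i$ and to $x_{i+1}$ along $c_{i+1}$.

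These numbers are also the signed distances of $x_i$ and $x_{i+1}$ from the line containing the seam. Thus $|u_i-u_i'|\le d(x_i,x_{i+1})$. Moreover
$$\sinh\sigma\cosh u_i=\sinh d(x_i,c_{i+1})\le\sinh\tfrac14<e^{-1},$$
so $|u_i|<s/4-1$ by (3).

The gluing rule gives $u_{i+1}\equiv u_i'-1\pmod{s/2}$. By the bounds just obtained, the two sides differ by less than $s/2$, so they are equal. Hence $u_{p-1}\le u_0-(p-1)+1/4$, which forces $p\le s/2$. A segment of length at most $s$ therefore crosses at most $(4s+1)(s/2+1)\le R-2$ cuffs. ∎

Now let $g\ge e^{4s}$ and $n=2g-2$. Take $n$ copies of $P$, and let $F$ be the set of their $3n$ cuffs. A perfect matching $G$ of $F$ is a cubic multigraph with flag set $F$, and it defines a closed surface $X_G$.

Fix a root $o$ of $T$ and a base flag at $o$. For $f\in F$, let $\pi_f:T\to G$ be the unique local isomorphism that preserves cyclic orders and sends the base flag to $f$. It induces a local isometry $Y\to X_G$, also written $\pi_f$. For each flag $a$ of $T$, the map $f\mapsto\pi_f(a)$ is a composition of the matching and the cyclic rotations. Therefore
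$$f\mapsto\pi_f(a)\ \text{ is a permutation of }F.\tag{4}$$

Call $G$ *good* if it is connected and no $\pi_f$ identifies two distinct close vertices. In that case every loop of length less than $s$ in $X_G$ lifts to a loop in $Y$. So $X_G$ has genus $g$ and systole exactly $s$.

**Lemma 5.** A uniformly random $G$ is good with probability at least $\exp(-O(e^{3s}))$.

*Proof.* We use the local lemma for random matchings [LS, Lemma 1 and Theorem 3]. Suppose that a family of nonempty partial matchings $M$ has weights $x_M\in[0,1)$ with
$$\mathbb P(M\subset G)\le x_M\prod_{M'}(1-x_{M'}),$$
where $M'$ ranges over the members for which $M\cup M'$ is not a matching. Then $G$ contains no member with probability at least $\prod_M(1-x_M)$.

Our family has two kinds of members.

1. Cycles, including loops and double edges, that can occur as the image of the path between two close vertices when only its ends are identified.
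2. Perfect matchings of the cuffs of $j$ of the pants, where $2\le j\le n/2$.

A matching containing neither kind is good, as one sees by considering a nearest pair of identified close vertices.

For the first kind we may start the path at $o$, which leaves $O(e^{3s})$ paths. A path of length $\ell\le R$ gives at most $2(3n)^\ell$ cycles, each of probability at most $(3n-2R)^{-\ell}$. So these probabilities sum to $O(e^{3s})$. For the second kind and a given even $j$, they sum to
$$\binom nj\binom{3n/2}{3j/2}\Big/\binom{3n}{3j}\le\binom nj^{-1/2}\le2^{-j/2}.$$
Here we used $\binom{3n}{3j}\ge\binom{3n/2}{3j/2}^2$ and $\binom{3n}{3j}\ge\binom nj^3$.

Put $x_M=e^{|M|/R}\,\mathbb P(M\subset G)$. Then $\sum x_M=O(e^{3s})$ and $\sum|M|x_M=O(Re^{3s})$. By symmetry, the members using a given flag have total weight $O(Re^{3s}/n)\le1/(4R)$. Since $M$ uses $2|M|$ flags and $1-x\ge e^{-2x}$ on $[0,1/2]$, we get $\prod_{M'}(1-x_{M'})\ge e^{-|M|/R}$. The local lemma gives the result. ∎

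## 4. Proof of Theorem 1(b)

Put $\rho=r+1/s$.

**Proposition 6.** Fix a set $S$ of $\alpha n$ interior points of the $n$ pants, where $\alpha\le\frac12e^{-r}(s-60\log s)$. Let $\mathcal E_0$ be the set of good $G$ for which the open $\rho$-discs about $S$ cover $X_G$. Then
$$\mathbb P(\mathcal E_0)\le\exp(-ns^2e^{-r}).$$

**Deduction of (b).** Choose a $(1/s)$-dense set of at most $s^3$ interior points of $P$. This is possible because each hexagon is convex, with area $\pi$ and perimeter $O(s)$. Let $q=\lfloor\frac n2e^{-r}(s-60\log s)\rfloor$.

If $G$ is good and $N(X_G)\le q$, then the open $\rho$-discs about some $q$ copies of these points cover $X_G$. The number of choices is at most $(ens^3/q)^q\le\exp(\frac12ns^2e^{-r})$. By Proposition 6,
$$\mathbb P\big(G\text{ is good and }N(X_G)\le q\big)\le\exp(-\tfrac12ns^2e^{-r})\le\exp(-e^{15s/4}).$$
By Lemma 5, some good $G$ has $N(X_G)\ge q+1$. ∎

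To prove the proposition, we cut a ball of radius $\rho$ into polynomially many blocks. If $\mathcal E_0$ were large, then after a slight random thinning the number of blocks meeting $S$ would behave like a sum of independent indicators. It would then vanish too often for $S$ to give a covering.

For finite measures on a finite set, write $\operatorname{Hel}(\mu,\mu')=\|\sqrt\mu-\sqrt{\mu'}\|_2$. This is a metric, and it does not increase under restriction or under a Markov kernel. Its square is at most $\|\mu-\mu'\|_1$. For probability measures, its square is also at most the relative entropy.

**Proof of Proposition 6.** Suppose that $\mathbb P(\mathcal E_0)>\exp(-ns^2e^{-r})$.

**Step 1: a ball and its blocks.** For uniform $f\in F$, let $S_f=\pi_f^{-1}(S)\subset Y$ and $\nu(\cdot)=\mathbb E\,|S_f\cap\cdot\,|$. By (4), the measure $\nu$ is $\Gamma$-invariant, does not depend on $G$, and gives mass $\alpha$ to each $P_v$. Summing over $\Gamma$ and applying Fubini's theorem gives
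$$\int_{P_o}\nu(B(x,\rho))\,dx=\int_{P_o}\operatorname{area}B(y,\rho)\,d\nu(y)\le\alpha\pi e^\rho .$$
Since $P_o$ has area $2\pi$, there is $x\in P_o$ whose open ball $B=B(x,\rho)$ satisfies
$$C:=\nu(B)\le r-15\log s+1.\tag{5}$$

Let $T_B$ be the subtree, rooted at $o$, of the vertices whose pants meet $B$. Its vertices are pairwise close. So its depth is at most $R$, and each $\pi_f$ embeds it in $G$ when $G$ is good. Its pants lie in a ball of radius $\rho+s+3$, so it has $L=O(e^{5s/4})$ vertices.

Give each vertex $v$ the mass $\nu(B\cap P_v)$. Call $v$ *heavy* if $v=o$, or if $v$ and its descendants have total mass greater than $1/s$. Each positive depth has at most $sC\le s^2/4$ heavy vertices. Let $\Sigma$ be the set of edges of $T_B$ that join a heavy vertex to a child. Then $k:=|\Sigma|\le2s^4$.

The $k+1$ components of $T_B-\Sigma$ are the *blocks*. A block is either a single heavy vertex, or a non-heavy vertex together with all its descendants. So each block has mass at most $1/s$. The *top* of a block is its vertex nearest to $o$. The edges of $\Sigma$ form a tree whose vertices are the tops.

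Let $\delta=s^{-4}$ and $t\in I:=[1-2\delta,1-\delta]$. Given $G$, choose $f$ uniformly, and keep each edge inside a block independently with probability $t$. A block is *lit* if kept edges join its top to one of its vertices $v$ with $S_f\cap B\cap P_v\neq\emptyset$. For a union $A$ of blocks, let $\mu_A^{G,t}$ be the law of the number of lit blocks in $A$.

Delete the edges of $\Sigma$ one by one, in a fixed order. Each deletion splits a subtree $A$ into two subtrees $A'$ and $A''$. Let $\mathcal A$ be the family of the $2k+1$ subtrees that appear. None of these choices depends on $G$.

**Step 2: fixing the statistics.** Put $\varepsilon=e^{-s/2}$. By coupling, $\mu_A^{G,t}(i)$ is $L$-Lipschitz in $t$. For each $G$, record these numbers to precision $\varepsilon$, for all $A\in\mathcal A$, all $i\le k+1$, and all $t$ in a grid of mesh $\varepsilon/L$ in $I$. The logarithm of the number of possible records is $O(s^9L/\varepsilon)\le e^{2s}$.

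The most frequent record therefore gives a set $\mathcal E\subset\mathcal E_0$ with $\mathbb P(\mathcal E)\ge\exp(-2ns^2e^{-r})$ and
$$\|\mu_A^{G,t}-\mu_A^{G',t}\|_1=O(s^4\varepsilon)\qquad(G,G'\in\mathcal E,\ t\in I,\ A\in\mathcal A).\tag{6}$$

**Step 3: choosing $t$.** Let $m=3n/2$. Choose $G$ uniformly in $\mathcal E$ and a flag $a$ uniformly in $F$, and let $b$ be the partner of $a$. Form $H\subset G\setminus\{ab\}$ by keeping each edge independently with probability $t$. Let $U$ be the set of flags not matched by $H$. Given $H$, let $a^*$ and $b^*$ be independent uniform elements of $U$.

Let $D(t)$ be the relative entropy of the law of $(H,a,b)$ with respect to that of $(H,a^*,b^*)$. Writing $\operatorname{Ent}$ for Shannon entropy,
$$D(t)=2\,\mathbb E\log|U|-\operatorname{Ent}(a,b\mid H)\ge0.$$

List the edges of $G$ in uniformly random order, with random orientations, as $e_1,\dots,e_m$. This list is uniform on a set of size $(2m)!\,\mathbb P(\mathcal E)$. Given $|H|=j$, the pair $(H,(a,b))$ is distributed as the set of the first $j$ edges together with $e_{j+1}$. Also $\int_0^1\mathbb P(|H|=j)\,dt=1/m$ for $0\le j<m$. Since conditioning reduces entropy, the chain rule gives
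$$m\int_0^1D(t)\,dt\le\sum_{j=0}^{m-1}\Big(2\log(2m-2j)-\operatorname{Ent}(e_{j+1}\mid e_1,\dots,e_j)\Big)=\log\prod_{i=1}^m\frac{2i}{2i-1}-\log\mathbb P(\mathcal E).$$
The product is at most $2m$, so $\int_0^1D(t)\,dt\le2s^2e^{-r}$. We can thus fix $t\in I$ with
$$D(t)\le2s^6e^{-r}.\tag{7}$$
Fix also some $G_0\in\mathcal E$, and write $\mu_A=\mu_A^{G_0,t}$.

**Step 4: near independence.** We claim that each splitting of $A$ into $A'$ and $A''$ satisfies
$$\operatorname{Hel}(\mu_A,\ \mu_{A'}*\mu_{A''})=O(s^3e^{-r/2}).\tag{8}$$
Let $a_0$ and $b_0$ be the flags of the deleted edge, at $A'$ and $A''$ respectively. Let $k'$ and $k''$ count the edges of $\Sigma$ in $A'$ and $A''$.

For $u\in U$, define $\varphi'(H,u)$ as follows. Send $a_0$ to $u$, and extend this map over $A'$, respecting cyclic orders, as far as the edges of $H$ allow. If some top in $A'$ is not reached, put $\varphi'=\infty$. Otherwise let $\varphi'$ be the number of blocks of $A'$ that contain a reached vertex $v$ for which the pullback of $S$ meets $B\cap P_v$. Define $\varphi''$ in the same way from $b_0$ and $A''$. These functions depend only on $(H,u)$, and not on $G$.

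Let $\xi$ and $\xi^*$ be the laws, restricted to finite values, of
$$\varphi'(H,a)+\varphi''(H,b)\qquad\text{and}\qquad\varphi'(H,a^*)+\varphi''(H,b^*).$$
Then $\operatorname{Hel}(\xi,\xi^*)^2\le D(t)$. We now compute both measures.

Condition on $G$. By (4), there is a unique $f$ with $\pi_f(a_0)=a$, and it is uniform. Since $\pi_f$ embeds $T_B$, the images of the edges of $A'$ and $A''$ belong to $H$ independently. So the conditional version of $\xi$ is exactly $t^{k'+k''}\mu_A^{G,t}$. By (6),
$$\|\xi-t^{k'+k''}\mu_A\|_1=O(s^4\varepsilon).\tag{9}$$

Next let $Z_i=|\{u\in U:\varphi'(H,u)=i\}|$ for finite $i$. Suppose for a moment that the edge $ab$ is also kept with probability $t$, so that all edges of $G$ are treated independently. Given $G$, we would then have
$$\mathbb E|U|=2m(1-t),\qquad \mathbb EZ_i=2m(1-t)\,t^{k'}\mu_{A'}^{G,t}(i).$$
By (4), changing the status of one edge changes $|U|$ and $Z_i$ by at most $2L$. The Efron–Stein inequality therefore bounds their standard deviations by $O(L\sqrt m)$. Removing $ab$ again changes them by at most $2L$. As $0\le Z_i\le|U|$, we obtain
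$$\mathbb E\,\Big|\frac{Z_i}{|U|}-t^{k'}\mu_{A'}^{G,t}(i)\Big|=O\Big(\frac{L}{\delta\sqrt m}\Big)=O(s^4e^{-3s/4})=O(\varepsilon).$$

The same holds for $\varphi''$. Given $H$, the variables $\varphi'(H,a^*)$ and $\varphi''(H,b^*)$ are independent, and the first equals $i$ with probability $Z_i/|U|$. Together with (6), this gives
$$\|\xi^*-t^{k'+k''}\mu_{A'}*\mu_{A''}\|_1=O(s^4\varepsilon).\tag{10}$$
Since $t^{k'+k''}\ge t^k\ge e^{-5}$, the bounds (7), (9) and (10) imply (8).

Let $\mu=\mu_{T_B}$, and let $\mu^*$ be the convolution of the laws of the single blocks. Convolution with a probability measure does not increase $\operatorname{Hel}$. Adding (8) over the $k$ splittings thus gives
$$\operatorname{Hel}(\mu,\mu^*)=O(s^7e^{-r/2}).\tag{11}$$

**Step 5: the contradiction.** The measure $\mu^*$ is the law of a sum of independent indicators, one for each block $\beta$. The mean $q_\beta$ of each is at most the mass of $\beta$. So $q_\beta\le1/s$ and $\sum q_\beta\le C$. By (5),
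$$\mu^*(0)=\prod_\beta(1-q_\beta)\ge e^{-C-1}\ge e^{-2}s^{15}e^{-r},\qquad \frac{\mu^*(1)}{\mu^*(0)}=\sum_\beta\frac{q_\beta}{1-q_\beta}\le s.$$
Hence (11) gives $\operatorname{Hel}(\mu,\mu^*)=O(s^{-1/2})\sqrt{\mu^*(0)}$. It follows that
$$\mu(0)\ge\tfrac12\mu^*(0)>0,\qquad\mu(1)\le2s\,\mu^*(0).\tag{12}$$

On the other hand, $G_0\in\mathcal E_0$, so $S_f\cap B\ne\emptyset$ for every $f$. Given $f$, the blocks are lit independently, and one of them is lit with probability $p\ge t^R$. Let $w$ be the conditional probability that no other block is lit. Then no block is lit with probability $(1-p)w$, and exactly one is lit with probability at least $pw$. Averaging over $f$ gives
$$\mu(0)\le(t^{-R}-1)\,\mu(1)\le7s^{-2}\mu(1).$$
For large $s$ this contradicts (12). ∎

## 5. Proof of Theorem 2

Let $r_g=\frac14\operatorname{sys}\mathbb M_g$. The systole formula of [EITV] gives $\cosh r_g=\sqrt2\cos\frac\pi{4g}$. Put $r_\infty=\operatorname{arccosh}\sqrt2$ and $\lambda=r_g/r_\infty\in(0.86,1)$.

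Join the midpoints of consecutive sides of the defining $4g$-gon. This cuts $\mathbb M_g$ into two regular right-angled $4g$-gons $\Pi^+$ and $\Pi^-$, with sides of length $2r_g$. Their centres $O^+$ and $O^-$ are the images of the centre and of the vertices of the defining polygon. Each side of $\Pi^+$ is glued to a side of $\Pi^-$.

The midpoints give $2g$ points $w_j$, $j\in\mathbb Z/2g$. The corners of either polygon run twice through $w_0,\dots,w_{2g-1}$ in order. The half-turn of the defining polygon induces an isometry $\iota$ of $\mathbb M_g$, which acts as a half-turn on each $\Pi^\pm$.

### 5.1 Reduction to one planar problem

Each $\Pi^\pm$ is tiled by reflected copies of a triangle $\Delta_g=wmO$, with angles $\pi/4$, $\pi/2$, $\pi/(4g)$ and with $|wm|=r_g$. In the upper half-plane, let $\Delta_\infty$ be the triangle with vertices $(0,1)$, $(1,\sqrt2)$, $\infty$. Its angles are $\pi/4$, $\pi/2$, $0$, and its finite side has length $r_\infty$.

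**Lemma 7.** There is a surjective $\lambda$-Lipschitz map $\Delta_\infty\to\Delta_g$ that takes each side into the corresponding side. It sends every point of height $y\ge g^4$ to a point at distance less than $r_g$ from $O$.

*Proof.* Place both triangles in the same sector of angle $\pi/4$ at $w$. Use polar coordinates $(u,\theta)$ at $w$, with $wm$ along $\theta=0$. The map $\psi(u,\theta)=(\lambda u,\theta)$ is $\lambda$-Lipschitz, because $\sinh\lambda u\le\lambda\sinh u$.

The same inequality shows that $\tanh(\lambda u)/\tanh u$ increases with $u$. On the side of $\Delta_\infty$ opposite $w$ we have $\tanh u\cos\theta=\tanh r_\infty$ and $u\ge r_\infty$, and hence $\tanh(\lambda u)\cos\theta\ge\tanh r_g$. So $\psi$ maps this side onto a curve on or beyond the side $mO$, and $\psi(\Delta_\infty)\supset\Delta_g$. Composing $\psi$ with the nearest-point projection onto the convex set $\Delta_g$ gives the required map.

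Finally, $|wO|=\operatorname{arccosh}\cot\frac\pi{4g}<\log 3g\le\lambda\log g^4$. So $(0,y)$ maps to $O$ when $y\ge g^4$. Every point of $\Delta_\infty$ at height $y$ is within $1/y<r_g$ of $(0,y)$. ∎

Reflected copies of $\Delta_\infty$ tile the convex right-angled polygon
$$\Omega=\{(x,y):(x-j)^2+y^2\ge2\text{ for all odd }j\},$$
whose vertices are the points $(2j,1)$. By reflection, Lemma 7 gives surjective $\lambda$-Lipschitz maps $\Phi_\pm:\Omega\to\Pi^\pm$ with
$$\Phi_\pm(2j,1)=w_j,\qquad \Phi_\pm(x+4g,y)=\iota\,\Phi_\pm(x,y).$$

### 5.2 The planar pattern

Put $h_0=9.95$, and $h_i=34\cdot3^{i-1}$ for $i\ge1$. Let $\Lambda$ consist of the points
$$(4j+2,\,1),\qquad(8j,\,3.51),\qquad(8j+4,\,2.18)\qquad(j\in\mathbb Z),$$
together with, for each $i\ge0$, the *$i$-th row*
$$\big(4(3^i-1)+16\cdot3^ij,\ h_i\big)\qquad(j\in\mathbb Z).$$
Let $\Lambda'$ consist of the mirror images of each point $(8j,2.18)$ in the two sides of $\Omega$ through $(8j,1)$. These are the points $(8j\pm x',y')$, where
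$$x'=\frac{2.18^2-1}{2.18^2+1},\qquad y'=\frac{4.36}{2.18^2+1}.$$

**Lemma 8.** The open discs of radius $r_\infty$ about $\Lambda\cup\Lambda'$ cover $\Omega$.

*Proof.* Recall that
$$\cosh d\big((x_1,y_1),(x_2,y_2)\big)=\frac{(x_1-x_2)^2+y_1^2+y_2^2}{2y_1y_2}.$$
Each line of the table gives a geodesic triangle, a point $z$, and an upper bound for $\cosh d(z,\cdot)$ at the three vertices. Checking it involves only rational arithmetic. Every bound is less than $\sqrt2=1.41421\ldots$, so by Lemma 3 each triangle is covered by the discs about its vertices.

| | vertices | $z$ | bound |
|---|---|---|---|
| 1 | $(0,3.51),\ (-x',y'),\ (x',y')$ | $(0,1.456)$ | 1.4136 |
| 2 | $(0,3.51),\ (x',y'),\ (2,1)$ | $(1.1,1.65)$ | 1.4032 |
| 3 | $(0,3.51),\ (2,1),\ (4,2.18)$ | $(2,2.3)$ | 1.4004 |
| 4 | $(0,9.95),\ (0,3.51),\ (4,2.18)$ | $(3,5)$ | 1.4107 |
| 5 | $(0,9.95),\ (4,2.18),\ (8,3.51)$ | $(4.5,5.2)$ | 1.4139 |
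| 6 | $(0,9.95),\ (8,3.51),\ (16,9.95)$ | $(8,8.4)$ | 1.4056 |
| 7 | $(0,34),\ (-8,9.95),\ (8,9.95)$ | $(0,19)$ | 1.3859 |
| 8 | $(0,34),\ (8,9.95),\ (24,9.95)$ | $(16,19)$ | 1.3859 |
| 9 | $(0,34),\ (24,9.95),\ (48,34)$ | $(24,24.01)$ | 1.4140 |
| 10 | $(0,102),\ (-24,34),\ (24,34)$ | $(0,66)$ | 1.3566 |
| 11 | $(0,102),\ (24,34),\ (72,34)$ | $(48,66)$ | 1.3566 |
| 12 | $(0,102),\ (72,34),\ (144,102)$ | $(72,78)$ | 1.3651 |

We also need triangle 0, with vertices $p_1=(2,1)$, $p_2=(4,2.18)$ and $v=(4,1)$. The disc about $p_2$ contains $v$ and the midpoint $(3,\sqrt2)$ of $p_1v$. This midpoint is at distance exactly $r_\infty$ from $p_1$, so some $z\in p_1v$ lies in the discs about both $p_1$ and $p_2$. So does the midpoint of $p_1p_2$. The segment from that midpoint to $z$ cuts triangle 0 into two convex pieces, each contained in one of the two discs.

Consider the following geodesic polygonal lines, all of which are graphs over the $x$-axis.

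- $\gamma_{-2}$ is 8-periodic and passes through $(-x',y'),(x',y'),(2,1),(4,1),(6,1)$. It lies on or below $\partial\Omega$.
- $\gamma_{-1}$ is 8-periodic and passes through $(0,3.51),(4,2.18)$.
- For $i\ge0$, $\gamma_i$ passes through the $i$-th row.

We add boundaries modulo 2. Triangles 0–3 and their images under the group generated by reflections in the lines $x\in4\mathbb Z$ have total boundary $\gamma_{-2}+\gamma_{-1}$. Triangles 4–6, with the lines $x\in8\mathbb Z$, similarly give $\gamma_{-1}+\gamma_0$.

For $i\ge0$, join each point of row $i+1$ to the four nearest points of row $i$. The resulting triangles have total boundary $\gamma_i+\gamma_{i+1}$. They are congruent to triangles 7–9 if $i=0$, and to triangles 10–12 if $i\ge1$.

The upward vertical ray from a generic point of $\Omega$ meets $\gamma_{-2}+\gamma_i$ exactly once when $i$ is large. It therefore meets the boundary of one of our triangles an odd number of times, so the point lies in that triangle. The triangles are closed and form a locally finite family, so they cover $\Omega$. ∎

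### 5.3 The valid set

Let $K=\{(x,y)\in\Omega:0\le x\le4g,\ y\le g^4\}$. Let $\Lambda_+$ and $\Lambda_-$ be the sets of points of $\Lambda$ and of $\Lambda+(4,0)$, respectively, within distance $3$ of $K$. Define
$$Q_0=\Phi_+(\Lambda_+)\cup\Phi_-(\Lambda_-),\qquad Q=\{O^+,O^-\}\cup Q_0\cup\iota Q_0 .$$

**Validity.** We treat $\Pi^+$; the argument for $\Pi^-$ is the same after a shift by $4$. Since $Q$ is $\iota$-invariant, and by the last assertion of Lemma 7, it suffices to cover $\Phi_+(z)$ for $z\in K$. Lemma 8 gives $p\in\Lambda\cup\Lambda'$ with $d(z,p)<r_\infty$.

If $p\in\Lambda$, then $\Phi_+(p)\in Q$, and its distance from $\Phi_+(z)$ is less than $\lambda r_\infty=r_g$.

Otherwise $p$ is the mirror image of a point $\hat p=(8j,2.18)\in\Lambda+(4,0)$ in a side of $\Omega$. We have $d(z,\hat p)<r_\infty+2\log2.18<3$, so $\hat p\in\Lambda_-$. The union of $\Omega$ and its mirror image in this side is convex. By reflection, $\Phi_+$ extends to a $\lambda$-Lipschitz map from this union to $\mathbb M_g$, taking the mirror image onto $\Pi^-$. The polygon $\Pi^-$ has exactly two corners at $w_{4j}$, and $\iota$ exchanges them. So the extension sends $p$ to $\Phi_-(\hat p)$ or to $\iota\Phi_-(\hat p)$. Both lie in $Q$, so again $\Phi_+(z)$ is covered.

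**Size.** The points of height $1$ map to the $g$ points $w_j$ with $j$ odd. The other points of $\Lambda_\pm$ lie on $O(\log g)$ horizontal lines. On each such line the height is less than the spacing $d$, so the line contributes at most $4g/d+O(1)$ points. Hence
$$|Q|\le g+4\Big(\frac g2+\frac g2+\sum_{i\ge0}\frac{g}{4\cdot3^i}\Big)+O(\log g)=\frac{13}2g+O(\log g).$$

### 5.4 The Bolza surface

Let $g=2$ and $r=r_2$, and let $\eta>0$ be small. Each of the eight sides of $\Pi^+$ joins some $w_j$ to $w_{j+1}$. On it, choose the point at distance $r-\eta$ from $w_j$. We show that these eight points and $O^\pm$ form a valid set.

Joining the chosen points on consecutive sides cuts each octagon into eight central triangles and eight corner triangles. When $\eta=0$, a central triangle is isosceles, with apex angle $\pi/4$ and legs of length $b$, where $\cosh b=\cos\frac\pi4/\sin\frac\pi8$. Its circumradius $r'$ satisfies
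$$\tanh r'=\frac{\tanh(b/2)}{\cos(\pi/8)}<0.6<0.64<\tanh r.$$
For small $\eta$ the circumradius is still less than $r$. The central triangles are then covered, by Lemma 3, and their sides are shorter than $2r$.

A corner triangle $wp_1p_2$ has a right angle at $w$, with $|wp_1|=r-\eta$ and $|wp_2|=r+\eta$. Take $z\in wp_2$ with $|wz|=2\eta$. Then $|zp_2|<r$, and
$$\cosh|zp_1|=\cosh(r-\eta)\cosh2\eta<\cosh r$$
for small $\eta$. So the segment from $z$ to the midpoint of $p_1p_2$ cuts the triangle into two convex pieces, contained in the open $r$-discs about $p_1$ and $p_2$ respectively. Thus $N(\mathbb M_2)\le10$, which completes the proof of Theorem 2. ∎
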